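# Equation of state and quartet–quartet scattering length of a two-dimensional quartet superfluid with Pauli blocking

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the equation of state of the quartet superfluid (QSF) in a two-dimensional heavy–light Fermi mixture through next-to-leading order, with Pauli blocking included. The calculation is controlled near the mass ratio at which the (1+3) quartet dissociates into a trimer and an atom, because all couplings there are logarithmically small. The grand potential is extensive, and we obtain it in closed form for any ratio of chemical potential to quartet separation energy. A two-loop calculation gives the quartet–quartet scattering length, prefactor included, in terms of atom–trimer and trimer–trimer scattering data. It diverges as the separation energy to the power −0.311. At the threshold itself, the leading logarithm of the equation of state is 0.378 times that of a Bose gas. For larger mass ratios we give an extensive mean-field coupling and a variational upper bound on the scattering length, both built from the four-body wave function.

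## I. Introduction

A dilute superfluid of bound fermion clusters should behave as a Bose gas. In two dimensions (2D), bosons of mass $M$, chemical potential $\mu$ and scattering length $a$ have the zero-temperature grand potential [1]

$$
\frac{\Omega}{S}=-\frac{M\mu^2}{8\pi}\left[\ln\frac{1}{M\mu a^2}-\frac12+\dots\right].\tag{1}
$$

Here $S$ is the area, $\hbar=1$, and the omitted terms vanish as the inverse of the logarithm. We define all scattering lengths so that the low-energy $s$-wave amplitude has its pole at $E=-1/(2m_{\rm red}a^2)$. The leading term of this equation of state (EOS) depends only on the mass. The internal structure of the clusters enters at the next order, through $a$. For fermion pairs, Gaussian fluctuation theory yields both terms [2].

In a mass-imbalanced mixture, one light fermion can bind three heavy ones [3], and these quartets can condense [4]. Wang, Wang and Cui [5] constructed a Gaussian theory of this QSF and recovered the leading logarithm of Eq. (1) in the deep binding limit. Their theory treats three heavy atoms as one canonical fermion and so omits Pauli blocking. As they point out, the mean-field potential then grows as $S^3$, and neither the next term of the EOS nor the quartet–quartet scattering length $a_{qq}$ can be extracted. More recently, Guo [6] included all fermion exchanges in the Landau expansion for a separable four-body force, at the level of a static mean field.

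In this work we obtain both missing quantities in a regime with a small parameter. Near its dissociation threshold the quartet is a shallow $p$-wave molecule of a trimer and an atom. These constituents are canonical fermions at long distances, so Pauli blocking can be kept exactly. The main results are the EOS in Eq. (16) and the scattering length in Eq. (18).

Our method follows the renormalization-group treatment of 2D $p$-wave resonances by Nishida, Moroz and Son [7] and by Moroz and Nishida [8]. It was applied to superfluids of identical fermions in Refs. [9,10]; see also Ref. [11]. In those systems the molecule is an angular-momentum doublet, and the flow can have a limit cycle, the super Efimov effect. Here the molecule is a scalar and one constituent is the doublet. We find that the flow then has a stable fixed point, and we carry it to two loops.

Section II introduces the model. Sections III and IV treat the mean field and the Gaussian fluctuations. Section V gives the weaker results that hold away from the threshold, and Sec. VI is a summary.

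## II. Model and formalism

We consider the model of Refs. [4,5] at zero temperature: heavy and light fermions with masses $m_h,m_l$, numbers $N_h=3N_l$, and a zero-range interspecies attraction. We use two established few-body facts.

- For $m_h/m_l>3.33$ there is a (1+2) trimer of energy $E_3$ and angular momentum $\pm1$ [12].
- For $m_h/m_l>3.38$ there is a (1+3) quartet of energy $E_4<E_3$ and angular momentum zero [3].

The quartet therefore emerges from the atom–trimer continuum in a $p$ wave. We assume that no larger cluster lies below the gas of quartets.

Let $m_T=m_l+2m_h$ and $M_Q=m_l+3m_h$, and define

$$
\sigma=\frac{m_h}{M_Q},\quad \tau=\frac{m_T}{M_Q}=1-\sigma,\quad m_*=\sigma\tau M_Q,\quad \epsilon_b=E_3-E_4=\frac{\kappa^2}{2m_*}.
$$

The reduced chemical potential is $\tilde\mu=\mu_l+3\mu_h-E_4>0$. When $\epsilon_b$ and $\tilde\mu$ are far below the energy needed to break a trimer, the degrees of freedom are the atom $h$, the fermionic trimer doublet $T_a$ ($a=x,y$), and the boson $Q$. Their Hamiltonian is

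$$
\begin{aligned}
\mathcal H={}&\mathcal H_{\rm kin}+\nu_0\sum_{\mathbf p}Q^\dagger_{\mathbf p}Q_{\mathbf p}
+\frac{g_p}{\sqrt S}\sum_{\mathbf p,\mathbf q,a}\left(k_a\,Q^\dagger_{\mathbf p+\mathbf q}h_{\mathbf q}T_{a,\mathbf p}+{\rm H.c.}\right)\\
&+\int d^2r:\!\Big[v_1n_hn_T+\frac{v_2}{2}n_T^2+v_hn_Qn_h+v_Tn_Qn_T+\frac{v_Q}{2}n_Q^2\Big]\!:\,.
\end{aligned}\tag{2}
$$

Here $\mathbf k=\sigma\mathbf p-\tau\mathbf q$, the $n_j$ are densities, and relative momenta are cut off at $\Lambda$.

Every field has scaling dimension one. Equation (2) thus contains all relevant and marginal interactions allowed by Galilean, rotation and reflection symmetry and by number conservation. Reflection symmetry permits only one of $\mathbf T\cdot\mathbf k$ and $\mathbf T\times\mathbf k$, and relabeling $T_a$ turns one into the other. Exchange of the atoms inside a trimer is a short-range process and is contained in the couplings.

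The two-cluster problems are solved exactly by summing bubbles. With $\alpha=2m_*^2g_p^2/\pi$ and $\nu=\nu_0-m_*g_p^2\Lambda^2/2\pi$, the inverse quartet propagator is

$$
E-\nu+\alpha E\ln\frac{\Lambda}{\sqrt{-2m_*E}}
=\alpha\left[E\ln\frac{1}{r_0\sqrt{-2m_*E}}+\epsilon_b\ln\frac1{\kappa r_0}\right].\tag{3}
$$

The right side is the $p$-wave effective-range expansion. It defines the length $r_0$ and fixes

$$
\frac1\alpha=s\equiv\ln\frac{1}{\Lambda r_0},\qquad \nu=-\epsilon_b\Big(1+\alpha\ln\frac\Lambda\kappa\Big).\tag{4}
$$

The $s$-wave atom–trimer and trimer–trimer scattering lengths $a_{hT}$ and $a_{TT}$ fix

$$
v_1=\frac{\pi}{m_*\ln(1/\Lambda a_{hT})},\qquad v_2=\frac{2\pi}{m_T\ln(1/\Lambda a_{TT})}.\tag{5}
$$

We drop terms suppressed by powers of $1/\Lambda$, so that $\Lambda$ acts as a renormalization scale. We choose it of order $\max(\kappa,\sqrt{M_Q\tilde\mu})$. The expansion parameter is $\alpha$, which tends to zero as the gas becomes dilute and the threshold is approached.

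## III. Mean-field analysis

The mean field requires $v_Q$ at the scale $\Lambda$. Write $v_j=xu_j$ with $x=2m_*g_p^2=\pi\alpha/m_*$. Equation (5) gives

$$
u_1=1+\alpha\ln\frac{a_{hT}}{r_0}+O(\alpha^2),\qquad u_2=2\sigma\Big(1+\alpha\ln\frac{a_{TT}}{r_0}\Big)+O(\alpha^2).
$$

The other couplings obey, up to $O(\alpha^2)$,

$$
\begin{aligned}
s\frac{du_h}{ds}&=u_1-\frac{(u_h+\sigma)^2}{1-\sigma^2}+\alpha B_h,\\
s\frac{du_T}{ds}&=u_1+\frac{u_2}{2}-\frac{u_T^2+(u_T+\tau)^2}{2(1-\tau^2)}+\alpha B_T,\\
s\frac{du_Q}{ds}&=-u_Q+2(1+u_h+u_T)-\frac{u_Q^2}{2\sigma\tau}+\alpha B_Q .
\end{aligned}\tag{6}
$$

The one-loop terms are derived in Appendix A and the two-loop terms $B_j$ in Appendix B. The constant 2 in the last line is the Pauli repulsion between two quartets.

For $\alpha\to0$ these equations have the stable fixed point

$$
u_h=w-\sigma,\qquad u_T=\rho-\frac\tau2,\qquad u_Q=\frac{2\sigma\tau}{\beta},\tag{7}
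$$

where $\beta>0$ and

$$
w=\sqrt{1-\sigma^2},\qquad \rho=\sqrt{(1+\sigma)(1-\tau^2)-\frac{\tau^2}{4}},\qquad
\frac{1+\beta}{\beta^2}=\frac{w+\rho+\tau/2}{\sigma\tau}.\tag{8}
$$

Both roots are real for all $m_h>m_l$, so there is no limit cycle. Every trajectory that is not tuned to an unstable root approaches Eq. (7). The initial values are forgotten as $s^{-\omega_j}$, with

$$
\omega_h=\frac2w,\qquad\omega_T=\frac{2\rho}{1-\tau^2},\qquad\omega_Q=1+\frac2\beta .
$$

All three exponents exceed 2. The $O(\alpha)$ corrections $\alpha d_j$ to Eq. (7) are therefore independent of the initial values. Linearizing Eq. (6) gives

$$
d_h=\frac{\ln(a_{hT}/r_0)+B_h}{\omega_h-1},\qquad
d_T=\frac{\ln(a_{hT}/r_0)+\sigma\ln(a_{TT}/r_0)+B_T}{\omega_T-1},
$$

and $d_Q=\beta(d_h+d_T+B_Q/2)$. Since $2\pi/(M_Qv_Q)=2\sigma\tau s/u_Q$, we find

$$
\frac{2\pi}{M_Qv_Q}=\beta\ln\frac{1}{\Lambda\bar r}-\Gamma+O(\alpha),\qquad
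\bar r^{\,\beta}=r_0^{\,\beta-\beta_1-\beta_2}\,a_{hT}^{\beta_1}\,a_{TT}^{\beta_2}.\tag{9}
$$

With $K=\beta^3/(2\sigma\tau)$, the constants are

$$
\beta_1=\frac{K}{\omega_h-1}+\frac{K}{\omega_T-1},\qquad
\beta_2=\frac{K\sigma}{\omega_T-1},\qquad
\Gamma=K\Big[\frac{B_h}{\omega_h-1}+\frac{B_T}{\omega_T-1}+\frac{B_Q}{2}\Big].\tag{10}
$$

At $m_h/m_l=3.38$ they take the following values.

| $\sigma$ | $w$ | $\rho$ | $\beta$ | $\omega_h$ | $\omega_T$ | $\beta_1$ | $\beta_2$ | $\Gamma$ |
|---|---|---|---|---|---|---|---|---|
| 0.3034 | 0.9529 | 0.7414 | 0.3775 | 2.099 | 2.880 | 0.1836 | 0.0205 | −0.1143 |

Now replace $Q$ by a uniform condensate $\sqrt n$. The potential per area is $-(\tilde\mu-\epsilon_b-\nu)n+v_Qn^2/2$. Because $v_Q>0$, it has a minimum at $n=(\tilde\mu/v_Q)[1+O(\alpha)]$, where

$$
\frac{\Omega_0}{S}=-\frac{M_Q\tilde\mu^2}{8\pi}\left[2\beta\ln\frac1{\Lambda\bar r}-2\Gamma+\frac{4\beta\epsilon_b}{\tilde\mu}\ln\frac\Lambda\kappa+O(\alpha)\right].\tag{11}
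$$

This is proportional to $S$. The bracket is of order $1/\alpha$, and each loop costs one power of $\alpha$. The one-loop terms thus complete the EOS through order $\alpha^0$.

## IV. Gaussian fluctuations

Let $\mu_T$ be the trimer chemical potential measured from $E_3$, so that $\mu_h+\mu_T=\tilde\mu-\epsilon_b$. In the condensate the fermion energies are

$$
\xi_j=\frac{p^2}{2m_j}+\delta_j,\qquad\delta_j=v_jn-\mu_j\qquad(j=h,T).
$$

The trimer polarized along $\mathbf p$ pairs with the atom at $-\mathbf p$, with gap $g_p\sqrt n\,p$. The transverse trimer is unpaired. The three quasiparticle branches are $\xi_T$ and

$$
E_\pm=\sqrt{\xi^2+g_p^2np^2}\pm\tfrac12(\xi_T-\xi_h),\qquad \xi=\tfrac12(\xi_h+\xi_T).
$$

Define $\delta=\delta_h+\delta_T$, $b_1=xn$ and $b_2=b_1+\delta$. Equations (7) and (8) give, to leading order,

$$
b_1=\eta\tilde\mu,\qquad b_2=\epsilon_b+\lambda\tilde\mu,\qquad \eta=\frac{\beta}{2\sigma\tau},\qquad\lambda=\frac{1-\beta}{2\beta}.\tag{12}
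$$

The condition $N_h=3N_l$ requires equal numbers of unbound atoms and trimers. It holds in the paired vacuum whenever no branch is negative, and this can always be arranged:

- For $\delta>0$, take $\delta_h,\delta_T>0$. All branches are then gapped.
- For $\delta<0$, take $\delta_T=0$. Then $E_+E_-=(p^2/2m_*)\,[\,b_1+\sigma\delta+\sigma p^2/2m_h\,]\ge0$, because $b_1+\sigma\delta>b_2>0$.

The fermions therefore contribute only their zero-point energy. Including the counterterm $(\nu_0-\nu)n$, it is

$$
\frac{\Omega_F}{S}=\int\frac{d^2p}{(2\pi)^2}\Big[\xi-\sqrt{\xi^2+g_p^2np^2}+xn\Big].
$$

In terms of $z=p^2/2m_*+b_1+b_2$, the integrand is $\frac12(z-\sqrt{z^2-4b_1b_2})$. For large $Z$,

$$
\int_{b_1+b_2}^{Z}\frac{z-\sqrt{z^2-4b_1b_2}}{2}\,dz=b_1b_2\ln\frac{Z}{b_>}-\frac{b_<^2}{2},\tag{13}
$$

where $b_>$ and $b_<$ are the larger and smaller of $b_1,b_2$. Hence

$$
\frac{\Omega_F}{S}=-\frac{M_Q\tilde\mu^2}{8\pi}\,2\beta\left[\frac{b_2}{\tilde\mu}\ln\frac{2m_*b_>}{\Lambda^2}+\frac{b_<^2}{2b_1\tilde\mu}\right].\tag{14}
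$$

The quartet field has the Bogoliubov spectrum $\sqrt{\varepsilon(\varepsilon+2\tilde\mu)}$ with $\varepsilon=p^2/2M_Q$. Its zero-point energy follows from Eq. (13) with $b_1=b_2=\tilde\mu/2$ and the opposite sign:

$$
\frac{\Omega_B}{S}=-\frac{M_Q\tilde\mu^2}{8\pi}\left[\ln\frac{\Lambda^2}{M_Q\tilde\mu}-\frac12\right].\tag{15}
$$

The coefficients of $\ln\Lambda$ in the brackets of Eqs. (11), (14) and (15), with the factor $2\beta$ of Eq. (14) included, are

$$
-2\beta+\frac{4\beta\epsilon_b}{\tilde\mu},\qquad -2(1-\beta)-\frac{4\beta\epsilon_b}{\tilde\mu},\qquad 2.
$$

They cancel, as they must. Adding the three terms, we obtain the EOS

$$
\boxed{\;\frac{\Omega}{S}=-\frac{M_Q\tilde\mu^2}{8\pi}\left[\ln\frac{1}{M_Q\tilde\mu\,a_{qq}^2}-\frac12+\Phi\Big(\frac{\tilde\mu}{\epsilon_b}\Big)+O(\alpha)\right].\;}\tag{16}
$$

With $t_c=1/(\eta-\lambda)$, the crossover function is

$$
\Phi(t)=\beta-1+\begin{cases}
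2\beta\,(\lambda+1/t)\ln(1+\lambda t), & t\le t_c,\\[4pt]
2\beta\,(\lambda+1/t)\ln(\eta t)+\dfrac{\beta}{\eta}\big[(\lambda+1/t)^2-\eta^2\big], & t\ge t_c,
\end{cases}\tag{17}
$$

and the length in the logarithm is

$$
\boxed{\;a_{qq}=\frac{C}{\kappa}\,(\kappa\bar r)^{\beta}\,[1+O(\alpha)],\qquad \ln C=\Gamma-\frac{1-\beta}{2}-\frac{\beta^2}{4\sigma\tau}.\;}\tag{18}
$$

**Deep binding.** Since $\Phi(t)\simeq\beta\lambda^2t\to0$, Eq. (16) reduces to Eq. (1) for $\tilde\mu\ll\epsilon_b$. This identifies Eq. (18) as the quartet–quartet scattering length. No higher powers of $\ln(\epsilon_b/\tilde\mu)$ arise: below the scale $\kappa$ the fermions decouple, and the remaining quartet bubbles make $1/v_Q$ linear in $\ln\Lambda$.

The $\tilde\mu^2\ln\tilde\mu$ term agrees with Ref. [5], and the $\tilde\mu^2$ term is now determined. At $m_h/m_l=3.38$,

$$
a_{qq}\simeq0.55\;\kappa^{-0.622}\,r_0^{\,0.173}\,a_{hT}^{\,0.184}\,a_{TT}^{\,0.021}\;\propto\;\epsilon_b^{-0.311}.\tag{19}
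$$

The scattering length diverges at the threshold, but more slowly than the decay length $1/\kappa$ of the quartet.

**At the threshold.** For $\epsilon_b\to0$ at fixed $\tilde\mu$, the dependence on $\kappa$ cancels between $a_{qq}$ and $\Phi$. What remains is

$$
\frac\Omega S=-\frac{M_Q\tilde\mu^2}{8\pi}\left[\beta\ln\frac{1}{M_Q\tilde\mu\,\bar r^{\,2}}-0.59+O(\alpha)\right].\tag{20}
$$

Here the fermionic structure of the quartet changes even the leading logarithm, by the factor $\beta=0.378$.

**Gapless QSF.** The two regimes are separated by $\delta=0$, which for $\alpha\to0$ lies at $\tilde\mu=t_c\epsilon_b\simeq14.5\,\epsilon_b$. Beyond this point both $E_-$ and the transverse branch vanish as $p^2$. The two expressions in Eq. (17) differ at order $(t-t_c)^3$, so to this accuracy the transition is of third order. Residual interactions can gap a quadratic band touching [13], but only on a scale exponentially small in $1/\alpha$, which does not affect Eq. (16).

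Equations (16)–(18) apply at any $m_h>m_l$ if the same threshold is reached by other means, such as a change of confinement or effective range [14]. Equation (8) gives $\beta=0.382$ for $^6$Li–$^{40}$K and $\beta=0.383$ for $^6$Li–$^{53}$Cr.

## V. Away from the threshold

At larger mass ratios there is no small parameter. The exchange between two quartets with frozen internal structure can still be treated exactly by the resonating-group method, applied to 3D dimers and trimers in Ref. [15].

In the notation of Ref. [5], the vacuum wave function is

$$
\varphi_{\mathbf k_1\mathbf k_2\mathbf k_3}=\frac{\Delta_{\mathbf k_2\mathbf k_3}-\Delta_{\mathbf k_1\mathbf k_3}+\Delta_{\mathbf k_1\mathbf k_2}}{\epsilon_{\mathbf k_1\mathbf k_2\mathbf k_3}-E_4}.
$$

We normalize it to one with the measure $\prod_i d^2k_i/(2\pi)^2$. Appendix C shows that two quartets at rest have interaction energy $g_0/S$, where

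$$
g_0=18I_1-36I_2+6I_3,\tag{21}
$$

$$
I_j=\int\prod_{i=1}^6\frac{d^2k_i}{(2\pi)^2}\,(2\pi)^2\delta\Big(\sum_{i\le j}(\mathbf k_i-\mathbf k_{i+3})\Big)\,
\Delta^*_{\mathbf k_2'\mathbf k_3'}\,\varphi^*_{\mathbf k_4'\mathbf k_5'\mathbf k_6'}\,\varphi_{\mathbf k_1\mathbf k_2\mathbf k_3}\,\varphi_{\mathbf k_4\mathbf k_5\mathbf k_6}.
$$

The primes denote the exchange $\mathbf k_i\leftrightarrow\mathbf k_{i+3}$ for $i\le j$.

To second order in the density, the mean-field potential is then $S(-\tilde\mu n+g_0n^2/2)$. Its minimum $-S\tilde\mu^2/2g_0$ is extensive, in contrast to the $S^3$ term of Ref. [5]. For dimers of reduced mass $m_r$, the same counting gives $g_0=2I_1=2\pi/m_r$, the BCS value.

If two quartets do not bind, the same integrals bound the exact scattering length. For every length $\ell>0$,

$$
\ln\frac{2a_{qq}}{e^{\gamma_E}\ell}\le\hat g_2-\frac{(1-\hat g_1)^2}{\hat g_0},\qquad \hat g_i=\frac{M_Qg_i}{2\pi}.\tag{22}
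$$

Here $\gamma_E$ is Euler's constant, and $g_1,g_2$ are the exchange integrals with logarithmic weights defined in Appendix C.

## VI. Summary

Near the quartet threshold, the QSF has a controlled expansion in which Pauli blocking is retained. We have obtained its EOS through next-to-leading order, from deep binding to the threshold itself, together with the quartet–quartet scattering length. In this regime the problem left open in Ref. [5] is solved in terms of three two-cluster lengths $r_0$, $a_{hT}$ and $a_{TT}$.

These results are asymptotic in $1/\ln(1/\Lambda r_0)$, and we have not computed the three input lengths. In the strictly zero-range model their window of validity is narrow, because the trimer is itself weakly bound at $m_h/m_l=3.38$. For zero-range Li–K and Li–Cr mixtures we have only Eqs. (21) and (22), whose evaluation requires the numerical four-body wave function.

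## Appendix A: One-loop flow

In Appendices A and B we set $M_Q=1$, so that $m_h=\sigma$, $m_T=\tau$ and $m_*=\sigma\tau$. We use time-ordered perturbation theory with all external particles at rest and at threshold. Lowering the cutoff by a factor $e^{-ds}$ removes a shell in which $\int d^2p/[(2\pi)^2p^2]=ds/2\pi$.

A quartet turns into the pair $T^\dagger_{a,\mathbf p}h^\dagger_{-\mathbf p}$ with amplitude

$$
\psi_a(\mathbf p)=-2m_*g_p\frac{p_a}{p^2}=-\sqrt{2\pi\alpha}\,\frac{p_a}{p^2}.\tag{A1}
$$

The shell carries probability $\alpha\,ds$. Restoring the normalization of $Q$ gives $dx/ds=-\alpha x$. It also adds $-\alpha v_h$, $-\alpha v_T$ and $-2\alpha v_Q$ to the respective flows.

A spectator fermion has two further effects. First, it interacts with the virtual pair. This adds $\alpha v_1$ for an atom and $\alpha(v_1+v_2/2)$ for a trimer, where $1/2$ is the probability of orthogonal polarizations.

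Second, the quartet and the spectator can scatter to momenta $\pm\mathbf p$, by contact or by exchange. In the exchange, one member of the virtual pair recombines with the spectator, at relative momentum $\sigma\mathbf p$ for an atom and $\tau\mathbf p$ for a trimer. Reordering the fermions gives a factor $-1$. The total amplitudes are

$$
\mathcal T_h=v_h+\sigma x,\qquad(\mathcal T_T)_{ab}=v_T\delta_{ab}+\tau x\,\hat p_a\hat p_b .\tag{A2}
$$

Each contributes $-m_{Qj}/\pi$ times the angular average of its square. The reduced masses are $m_{Qh}=m_*/(1-\sigma^2)$ and $m_{QT}=m_*/(1-\tau^2)$. Therefore

$$
\begin{aligned}
\frac{dv_h}{ds}&=\alpha(v_1-v_h)-\frac{m_{Qh}}{\pi}(v_h+\sigma x)^2,\\
\frac{dv_T}{ds}&=\alpha\Big(v_1+\frac{v_2}{2}-v_T\Big)-\frac{m_{QT}}{2\pi}\big[v_T^2+(v_T+\tau x)^2\big].
\end{aligned}\tag{A3}
$$

For two quartets we use the zero-point energies of Sec. IV in a background of arbitrary density $n$. Their coefficient of $\ln\Lambda$ is $\alpha n(xn+\delta)-v_Q^2n^2/4\pi$. Its $n^2$ term gives

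$$
\frac{dv_Q}{ds}=-2\alpha v_Q+2\alpha(x+v_h+v_T)-\frac{v_Q^2}{2\pi}.\tag{A4}
$$

Substituting $v_j=xu_j$ yields the one-loop part of Eq. (6).

There are two checks against Ref. [8]. Equation (A4) coincides with Eq. (18) of that paper for fermionic constituents, with $v_Q=-2w'$ and $v_{h,T}=-u_{1,2}$ in its notation. Also, for the doublet molecule considered there, the exchange term in $\mathcal T_h$ becomes $2\sigma x\hat p_a\hat p_b$. The fixed point is then lost at $\sigma^2=1/2$, which is the known super Efimov mass ratio $1+\sqrt2$.

## Appendix B: Two-loop flow

### 1. Reduction to three integrals

With a spectator fermion, the loop momentum can change in only two ways. Contact scattering of the quartet and the spectator gives a product of one-loop integrals. Otherwise the system passes through a state of three moving particles.

The same division holds for two quartets. The two-loop energy in a condensate consists of the first order in the quartic vertices, which factorizes, and the second order in the cubic vertices, which creates three quasiparticles.

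The products are generated by iterating Appendix A. The remaining term is

$$
-\int\frac{d^2p_1\,d^2p_2}{(2\pi)^4}\frac{|W|^2}{\mathcal E},\qquad \sum_i\mathbf p_i=0,\qquad \mathcal E=\sum_i\frac{p_i^2}{2m_i},\tag{B1}
$$

where $W$ is the amplitude to reach the three-particle state. A factor $1/2$ is included if two of the particles are identical.

The integrand is homogeneous of degree $-4$. After the detuning counterterm is included, its only logarithmic singularities behave as $1/(p_i^2p_j^2)$ for $p_i\ll p_j$. These terms, integrated over $p_i<p_j$, also belong to the iterated one-loop flow. Subtracting them leaves a single logarithm, whose coefficient is the two-loop flow.

Let $\{F\}/4\pi^2$ denote this coefficient for the integrand $F/\mathcal E$. Let $m_{jk}$ be the reduced mass of a pair, and $m_{i,jk}$ that of particle $i$ with the pair. Define

$$
\zeta_{ij}^2=\frac{m_im_j}{(m_i+m_k)(m_j+m_k)},\qquad L_{ij}=-\ln(1-\zeta_{ij}^2).
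$$

Then

$$
\Big\{\frac1{p_i^2}\Big\}=m_{jk}\ln\frac{m_{i,jk}}{m_{jk}},\qquad
\Big\{\frac{\mathbf p_i\cdot\mathbf p_j}{p_i^2p_j^2}\Big\}=-m_kL_{ij},\qquad
\Big\{\frac{\cos2\theta_{ij}}{p_i^2}\Big\}=m_{jk}\Big(\frac{L_{ij}}{\zeta_{ij}^2}-1\Big).\tag{B2}
$$

The first formula follows from $\mathcal E=k^2/2m_{jk}+p_i^2/2m_{i,jk}$, where $\mathbf k$ is the relative momentum of the pair. The same decomposition gives two rules:

- Terms odd in $\mathbf k$ vanish.
- $k^2/p_i^4$ may be replaced by $-(m_{jk}/m_{i,jk})/p_i^2$, since the quadratic divergence cancels against $\nu_0-\nu$.

For the other two formulas, put $p_j/p_i=e^y\sqrt{m_{jk}/m_{ik}}$, so that $\mathcal E\propto e^y(\cosh y+\zeta\cos\theta)$. Then use

$$
\int_0^{2\pi}\frac{d\theta}{2\pi}\frac{\cos n\theta}{\cosh y+\zeta\cos\theta}=\frac{(R-\cosh y)^n}{\zeta^nR},\qquad R=\sqrt{\cosh^2y-\zeta^2}.
$$

The remaining integrals are elementary in the variable $\sinh y$.

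We write $W=-\sqrt{2\pi\alpha}\,x\,Y$, with an extra factor $n$ for two quartets, and evaluate $Y$ at the fixed point (7). In the normalization of Eq. (6),

$$
B_h=-\frac{\{|Y_h|^2\}}{4m_*},\qquad B_T=-\frac{\{|Y_T|^2\}}{4m_*},\qquad B_Q=-\frac{\{|Y_Q|^2\}}{m_*}.\tag{B3}
$$

### 2. Quartet and atom

Let the two atoms have momenta $\mathbf q,\mathbf q'$. There are two paths to this state. The quartet can scatter through Eq. (A2) and then dissociate, or the virtual trimer can scatter off the spectator through $v_1$. After antisymmetrization,

$$
\mathbf Y_h=\frac{\mathbf k/w+\mathbf q}{q^2}-(\mathbf q\leftrightarrow\mathbf q'),\qquad \mathbf k=-\mathbf q'-\sigma\mathbf q .
$$

By the two rules above, the square of each term gives zero. Equation (B2) gives $\{\mathbf q\cdot\mathbf q'/q^2q'^2\}=-\{1/q^2\}/\sigma$, so the product of the two terms is $-2\{1/q^2\}/\sigma$. Since $\{1/q^2\}=-m_*\ln(1-\sigma^2)$,

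$$
B_h=\frac{\ln(1-\sigma^2)}{\sigma}.\tag{B4}
$$

### 3. Quartet and trimer

Let the spectator have polarization $\mathbf e$. The intermediate state contains trimers $(c,\mathbf q')$ and $(a,\mathbf q)$, and an atom of momentum $\mathbf p$. In addition to the two previous paths, the trimers can scatter through $v_2$. This gives

$$
(Y_T)_{ca}=U_{ca}-U'_{ac}-2\sigma V_{ca},
$$

$$
U_{ca}=\frac{k_c\,[A e_a+B\hat q_a(\hat{\mathbf q}\cdot\mathbf e)]-e_cq_a}{q^2},\qquad
V_{ca}=\frac{p_ce_a-p_ae_c}{p^2}.
$$

Here $\mathbf k=\mathbf q'+\tau\mathbf q$, $A=u_T/(1-\tau^2)$ and $B=\tau/(1-\tau^2)$. The tensor $U'$ is $U$ with $\mathbf q\leftrightarrow\mathbf q'$. By exchange symmetry,

$$
\tfrac12|Y_T|^2\to U^2-UU'+2\sigma^2V^2-4\sigma UV,\qquad UU'\equiv U_{ca}U'_{ac}.
$$

Put $D=A+B$ and $c=\hat{\mathbf q}\cdot\hat{\mathbf q}'$. We average over $\mathbf e$ and drop terms that are odd in $\mathbf k$ or factorize:

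$$
\begin{aligned}
U^2&\to\frac1{q^2}+\frac{A^2+D^2}{2}\frac{k^2}{q^4},\qquad V^2\to\frac1{p^2},\\
2UU'&\to\frac{\mathbf q\cdot\mathbf q'\,[1+D^2+\tau^2(A^2+2AB+B^2c^2)]+\tau D(A+Bc^2)(q^2+q'^2)}{q^2q'^2},\\
2UV&\to(1-\sigma A)\frac{\mathbf p\cdot\mathbf q}{p^2q^2}-\frac{A+B\sin^2\theta_{pq}}{q^2}.
\end{aligned}
$$

Because $2m_*\mathcal E=q^2+q'^2+2\tau\,\mathbf q\cdot\mathbf q'$, the factor $\mathbf q\cdot\mathbf q'/(q^2q'^2)$ may be replaced by $-1/(\tau q^2)$. We then apply Eq. (B2) and the fixed-point relation $(1-\tau^2)(A^2+D^2)=2(1+\sigma)$. With $\ell_T=-\ln(1-\tau^2)$, the four terms contribute in order

$$
\begin{aligned}
B_T={}&\frac{\sigma}{2}\ell_T-\left[\frac{2+\sigma}{4\tau}\ell_T+\frac{\tau^2\rho}{4(1-\tau^2)^2}\right]-\frac\sigma2\ln\frac{4\sigma}{1+\tau}\\
&+\left[\frac{\rho\ln2\sigma}{1+\tau}+\Big(\frac{\tau}{2\sigma}-1\Big)\ln\frac{2}{1+\tau}-\frac{\tau}{2(1+\tau)}\right].
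\end{aligned}\tag{B5}
$$

### 4. Two quartets

The intermediate state contains a trimer $\mathbf p$, an atom $\mathbf q$ and a quartet $\mathbf r$. It is reached in three ways:

1. One quartet of a virtual quartet pair dissociates.
2. A virtual atom or trimer scatters off the condensate through $v_h$ or $v_T$.
3. A trimer and an atom from two different virtual pairs recombine, with a fermionic minus sign.

With $\mathbf k=\sigma\mathbf p-\tau\mathbf q$, the sum is

$$
\mathbf Y_Q=\frac{u_Q}{2\sigma\tau}\frac{\mathbf k}{r^2}+\Big[u_h\frac{\mathbf p}{p^2}-u_T\frac{\mathbf q}{q^2}\Big]+\frac{\mathbf p}{p^2}\Big(\sigma-\tau\frac{\mathbf p\cdot\mathbf q}{q^2}\Big).
$$

Its square reduces to Eq. (B2) by means of $\mathbf k=\mathbf p+\tau\mathbf r=-\mathbf q-\sigma\mathbf r$ and the identity

$$
\frac{\sin^2\theta_{pq}}{r^2}=-\frac12\left[\frac{\mathbf p\cdot\mathbf q}{p^2q^2}+\frac{\mathbf p\cdot\mathbf r}{p^2r^2}+\frac{\mathbf q\cdot\mathbf r}{q^2r^2}\right].
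$$

The coefficient of $\{1/r^2\}$ is $2(1+u_h+u_T)/\beta-2m_*/\beta^2=2m_*/\beta^3$. Its first form is exactly what results from inserting the fermion loops of Eq. (A4) into the quartet bubble, which checks the signs of the three paths. Collecting all terms,

$$
\begin{aligned}
-m_*B_Q={}&\frac{2m_*^2}{\beta^3}\ln\frac{1}{2m_*}+m_*\ln\frac{\tau(1+\sigma)^2}{2\sigma}+m_*(1+\sigma)\ln\frac{\sigma(1+\tau)^2}{2\tau}\\
&+\tau\rho\Big[\frac{1+\sigma}{\sigma}L_{pq}-\frac{\tau}{1+\tau}\Big]+2w(u_T+\tau)L_{pq}\\
&-\frac{2m_*}{\beta}\big[wL_{pr}+(u_T+\tau)L_{qr}\big]-\frac{\tau^2}{\beta}\big[L_{pq}+\sigma L_{pr}+\tau L_{qr}\big],
\end{aligned}\tag{B6}
$$

where

$$
L_{pq}=\ln\frac{(1+\sigma)(1+\tau)}{2},\qquad L_{pr}=\ln\frac{1+\sigma}{2\sigma},\qquad L_{qr}=\ln\frac{1+\tau}{2\tau}.
$$

At $m_h/m_l=3.38$, the seven terms of Eq. (B6) are $1.4295$, $0.1412$, $-0.1287$, $0.0108$, $0.2086$, $-1.0560$ and $-0.6036$. Equations (B4)–(B6) then give

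$$
B_h=-0.318,\qquad B_T=-1.136,\qquad B_Q=-0.009 .
$$

## Appendix C: Exchange between two quartets

Let $\mathbf X$ be the distance between the centers of mass of quartets $A$ and $B$, and let $f(X)$ be real and radial. Take $\Psi$ to be the sum of $f\varphi_A\varphi_B$ over the 20 ways of dividing the six heavy atoms, with permutation signs and a factor $1/\sqrt{20}$. This state is also antisymmetric in the light atoms, because exchanging them is equivalent to exchanging all three heavy pairs.

There are $\binom3j^2$ divisions that exchange $j$ heavy atoms. We denote one such exchange by $\mathcal P_j$. With $V_{AB}$ the interaction between the two quartets,

$$
(H-2E_4)f\varphi\varphi=\big(-M_Q^{-1}\nabla^2f+V_{AB}f\big)\varphi\varphi .
$$

We regularize the interaction by a short-range potential, whose integrated strength tends to zero in the zero-range limit. A heavy–light pair in $V_{AB}$ survives this limit only if it belongs to a single quartet in the bra. There the four-body equation turns the potential times $\varphi$ into $-\hat\Delta$, where $\hat\Delta$ is the Fourier transform of $\Delta_{\mathbf k_2\mathbf k_3}$.

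The exchange $\mathcal P_j$ has $2j$ such pairs, and they contribute equally. Hence

$$
\langle\Psi|H-2E_4|\Psi\rangle=-\frac1{M_Q}\int d^2X\,f\nabla^2f+\mathcal U[f,f],
$$

$$
\mathcal U[f',f]=\sum_{j=1}^3(-1)^{j+1}\binom3j^2\Big[2j\,\langle\mathcal P_j(f'\hat\Delta\varphi)|f\varphi\varphi\rangle+\frac{1}{M_Q}\langle\mathcal P_j(f'\varphi\varphi)|(\nabla^2f)\varphi\varphi\rangle\Big].\tag{C1}
$$

The exchange integrals converge because $\varphi$ decays exponentially, and $\mathcal U$ is symmetric because $H$ is Hermitian. Setting $f=f'=1$ gives $g_0=\mathcal U[1,1]$, which is Eq. (21).

For the bound we use the minimum principle for scattering lengths [16]. Suppose that $H\ge2E_4$ for two quartets. The exact zero-energy solution $\Psi_0$ has $f\to\ln(X/X_0)$, with $X_0=2e^{-\gamma_E}a_{qq}$. For a trial state with $f\to\ln(X/X_1)$, Green's theorem gives

$$
\langle\Psi|H-2E_4|\Psi\rangle=\frac{2\pi}{M_Q}\ln\frac{X_0}{X_1}+\langle\Psi-\Psi_0|H-2E_4|\Psi-\Psi_0\rangle .
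$$

The difference $\Psi-\Psi_0$ tends to a constant in $X$. In 2D a constant can be cut off at arbitrarily small energy cost, so the last term is nonnegative.

Choose $f=c+f_\ell$ with $f_\ell=\max[0,\ln(X/\ell)]$, and define $g_1=\mathcal U[f_\ell,1]$ and $g_2=\mathcal U[f_\ell,f_\ell]$. Then $\ln X_1=\ln\ell-c$ and $\int f\nabla^2f=2\pi c$, so that

$$
\ln(X_0/\ell)\le-2c+\hat g_0c^2+2\hat g_1c+\hat g_2 .
$$

For $g_0>0$, minimizing over $c$ gives Eq. (22). A negative $g_0$ would instead show that the eight-body system has a state below $2E_4$.
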